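\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\title{The Shear Modulus at All Densities \\ from Nonlinear Electron Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The density dependence of the shear modulus, which wide-range analytic models
postulate, is derived from the statistical theory of the atom with screening
retained to all orders. In the Wigner-Seitz approximation the Voigt modulus
obeys a parameter-free relation to the electron density at the cell boundary.
For a cold Thomas-Fermi solid the relation fixes the modulus to $\pm3.5\%$, in
closed form, from pressure and density. We also find the exact second-order
screening correction for a crystal of any structure and composition.
Three-body forces make it 2.6 times smaller than the Yukawa value in cubic
elements, and the cell relation reproduces it identically when lattice sums
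take their spherical values. These results lead to a semiempirical model of
$G(\rho,T)$ with two material constants. It fits published electronic-structure
results for Cu and Au as well as the five-constant model of Burakovsky, Greeff
and Preston, and it respects a high-density bound that the latter violates.
Ar and Al need additional low-pressure input.
\end{abstract}

\section{Introduction}

Strength calculations for strongly compressed solids, in impacts as well as in
planets and degenerate stars, require the shear modulus $G$ as a function of
density $\rho$ and temperature $T$. Measurements and band calculations cover
mainly the first few-fold compression. The theory of the one-component plasma
(OCP) with weak screening applies for $\rho\gg10ZA$ g/cc, where $Z$ is the
atomic number and $A$ the atomic weight. Three or more decades of density lie
between these regimes.

Guinan and Steinberg \cite{GS} bridged the gap with a form that has the OCP
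exponent, $G\sim\rho^{4/3}$. Burakovsky, Greeff and Preston (BGP) \cite{BGP}
combined a melting relation, a linear temperature law \cite{PW} and an assumed
Gr\"uneisen parameter \cite{BP} into
\begin{equation}
G=a_1\rho^{4/3}\exp\{-a_2/\rho^{q}-6\gamma_1/\rho^{1/3}\}-a_4\rho T ,
\label{bgp}
\end{equation}
which has five material constants. Swift {\it et al.}~\cite{Swift} produced
wide-range tables by converting atom-in-jellium vibration frequencies to $G$
through a Debye model. Kopyshev \cite{Kop} had earlier calculated the
Gr\"uneisen parameter in Thomas-Fermi (TF) theory.

On the high-density side the energy of shear has been calculated directly.
Chugunov expressed the Voigt modulus of any Coulomb solid through its energy
\cite{C1}, and then did the same for the first-order screening correction
\cite{C2}; see also refs.\ \cite{B15,Koz}. Khrapak \cite{Kh} obtained a closed
formula for Yukawa systems. Zemlyakov and Chugunov \cite{ZC2} treated
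polycrystals, using Baiko's phonon corrections \cite{B11}. Screening is linear
in all of this work. As ref.\ \cite{ZC2} points out, that is not accurate
enough to give even the second-order term.

In this paper we remove the restriction to linear screening. There are three
steps. We first solve the shear problem for a Wigner-Seitz cell with fully
nonlinear screening. The idea of deforming a spherical cell is taken from
Zemlyakov and Chugunov \cite{ZC1}, who used it with uniform electrons. We next
calculate the second-order term for a true crystal, with no cell approximation,
and use it to test the first result. Finally we add two empirical constants to
describe real solids. No new measurements or simulations are reported.

\section{A relation between shear modulus and boundary electron density}

Let the nuclei be at rest, and let the electrons, at any fixed temperature,
have a convex local free-energy density $h(n)$. Their chemical potential is
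$\mu=h'(n)$ and their pressure is $p(\mu)=\mu n-h$. We use Gaussian units with
$e=1$. For a neutral spherical cell of radius $a$ and volume $v=4\pi a^3/3$,
the Voigt shear modulus is
\begin{equation}
G_V=\frac{4\pi}{5}\,\frac{n_b^2a^2}{3+D}
=\frac{3}{25}\,\frac{Z^2}{av}\,f,\qquad f=\frac{5z^2}{3+D}.
\label{main}
\end{equation}
Here $n_b$ is the electron density at the boundary, $z=n_bv/Z$, and
$D=au'(a)/u(a)$, where $u$ is the regular solution of
\begin{equation}
u''+\frac2r\,u'-\frac{6}{r^2}\,u=\kappa^2(r)\,u,\qquad
\kappa^2(r)=4\pi\,\frac{dn}{d\mu}\bigg|_{n(r)} .
\label{ode}
\end{equation}
All quantities refer to the undeformed cell.

To define $G_V$, apply the volume-conserving strain
${\bf r}\to e^{\epsilon}{\bf r}$, with $\epsilon$ symmetric and traceless. Let
$\epsilon^1,\dots,\epsilon^5$ be an orthonormal basis of such matrices. If $F$
is the free energy of a volume $V$, then
\begin{equation}
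G_V=\frac{S[F]}{5V},\qquad
S[Q]\equiv\frac12\sum_{\alpha=1}^5\frac{d^2}{dt^2}\,Q(t\epsilon^\alpha)\Big|_{t=0}.
\label{S}
\end{equation}
For a cubic crystal this is $(2C'+3C_{44})/5$. It bounds the polycrystalline
modulus from above \cite{Hill}. Completeness of the basis gives, for any
symmetric matrix $M$,
\begin{equation}
\sum_\alpha(\epsilon^\alpha)^2=\tfrac53\,{\bf 1},\qquad
\sum_\alpha({\rm tr}\,\epsilon^\alpha M)^2={\rm tr}\,M^2-\tfrac13({\rm tr}\,M)^2 .
\label{comp}
\end{equation}
Since $|e^\epsilon\hat{\bf r}|^2=1+2\hat{\bf r}\epsilon\hat{\bf r}
+2\hat{\bf r}\epsilon^2\hat{\bf r}+\dots$, it follows that
\begin{equation}
S\big[\,|e^{\pm\epsilon}{\bf r}|^{-s}\big]=\tfrac13\,s(s-3)\,r^{-s}.
\label{power}
\end{equation}

\subsection{Derivation of relation (\ref{main})}

Let $n_0(r)$ and $\Phi(r)$ be the electron density and electrostatic potential
of the sphere, so that $h'(n_0)=\mu_b+\Phi$ and $\Phi(a)=\Phi'(a)=0$. Continue
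them to $r>a$ by $n_0=n_b$ and $\Phi=0$. The strain turns the sphere into an
ellipsoid of equal volume, filled with density $n_0+\delta n$.

Denote the total change of the electron distribution by $\nu$, so that
$\int\nu=0$. The electrostatic energy changes by $-\int\Phi\nu+C[\nu]$, where
$C[\nu]$ is the Coulomb self-energy of $\nu$. Add the change of $\int h$ and
subtract $\mu_b\int\nu$. The terms linear in $\delta n$ cancel, leaving
\begin{equation}
\Delta F=-\Big(\int_{\rm ellipsoid}-\int_{\rm sphere}\Big)p(\mu_b+\Phi)
+\frac12\int h''(n_0)\,\delta n^2+C[\nu]+O(\epsilon^3).
\label{dF}
\end{equation}
The first term is $O(\epsilon^3)$, because the volumes are equal and
$\Phi=O((r-a)^2)$. In $C[\nu]$ we need $\nu$ only to first order. It consists
of $\delta n$ and a layer at $r=a$ with surface density
$\sigma=n_ba\,\hat{\bf r}\epsilon\hat{\bf r}$, a pure $l=2$ harmonic.

Put $\psi({\bf r})=\int\nu({\bf r}')\,d^3r'/|{\bf r}-{\bf r}'|$. The minimum of
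(\ref{dF}) is reached at $h''\delta n=-\psi$ and equals
$\frac12\oint\sigma\psi\,dA$. Inside the sphere $\nabla^2\psi=\kappa^2\psi$, so
the radial part of $\psi$ obeys Eq.\ (\ref{ode}). Outside, $\psi\propto r^{-3}$.
The radial derivative drops by $4\pi\sigma$ across the layer, hence
$\psi(a)=4\pi a\sigma/(3+D)$. The angular mean of
$(\hat{\bf r}\epsilon\hat{\bf r})^2$ is $\frac{2}{15}{\rm tr}\,\epsilon^2$, and
therefore
\begin{equation}
\Delta F=\frac12\,\frac{4\pi a}{3+D}\,n_b^2a^2\,4\pi a^2\,
\frac{2}{15}\,{\rm tr}\,\epsilon^2
=\frac{4\pi}{5}\,\frac{n_b^2a^2}{3+D}\;v\,{\rm tr}\,\epsilon^2 .
\end{equation}
This is relation (\ref{main}).

The deformed cells of a crystal interact as quadrupoles. By Eq.\ (\ref{comp}),
the sum of that interaction over the five strains is proportional to
$\nabla^4r^{-1}=0$, so it drops out of $G_V$. The cell approximation neglects
the polyhedral shape of the cells and their mutual polarization.

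For cold nonrelativistic TF electrons, $n\propto\mu^{3/2}$ and the pressure is
$P=\frac25n_b\mu_b$. Put $k=a\kappa(a)$, so that $k^2=6\pi a^2n_b/\mu_b$ is an
explicit function of $P$ and $a$. Then, at every density,
\begin{equation}
G_V=\frac{Pk^2}{3(3+D)},\qquad
\frac32+\sqrt{\frac{49}{4}+k^2}\;\le\;3+D\;\le\;\frac52+\sqrt{\frac{25}{4}+k^2}.
\label{bounds}
\end{equation}
The equality is a rewriting of (\ref{main}). To prove the inequalities, set
$U=r^2\kappa^2(r)$ and $d=ru'/u$. Equation (\ref{ode}) becomes
\begin{equation}
r\,d'=6+U-d-d^2,\qquad d(0)=2,\quad d(a)=D .
\label{ric}
\end{equation}

Since $\Phi\ge0$, we have $U\ge k^2r^2/a^2$. Let $Q=(49/4+k^2r^2/a^2)^{1/2}$.
For the trial function $d=Q-3/2$, which starts at 2, the left side of
(\ref{ric}) is $(Q^2-49/4)/Q\le2Q-7$, and the right side is at least $2Q-7$.
It is thus a subsolution, which proves the lower bound.

For the upper bound put $m=-r\Phi'/(\mu_b+\Phi)$. The TF equation reads
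\begin{equation}
r\,m'=m^2-m-\tfrac23U,\qquad r\,U'=\tfrac12(4-m)\,U,
\end{equation}
with $m(0)=1$ and $m(a)=0$. Suppose that $m$ reaches 4. Where it first does so,
$m'\ge0$ and hence $U\le18$. The fixed point $(m,U)=(4,18)$ cannot be reached,
so $U<18$. From then on $U$ falls and $m$ rises, contradicting $m(a)=0$. Thus
$m<4$ everywhere, $U$ increases, and $U\le k^2$. The positive constant $d$ with
$d+d^2=6+k^2$ is therefore a supersolution of (\ref{ric}), which proves the
upper bound.

With $Q$ taken at $r=a$, the relative gap between the bounds is at most
$(Q-3)/[Q(Q+3/2)]<0.07$. Pressure and density therefore determine the modulus
of the TF cell to $\pm3.5\%$ at all compressions.

\subsection{An exact counterpart at high density}

We now give up the cell approximation. Consider any periodic arrangement of
nuclei $Z_j$ at points ${\bf X}_j$, with unit cell volume $V$, mean electron
density $\bar n$, and Madelung energy $E_M$. Define periodic functions $\phi$
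and $\chi$ of zero mean by
\begin{equation}
-\nabla^2\phi=4\pi\Big(\sum_jZ_j\delta({\bf r}-{\bf X}_j)-\bar n\Big),\qquad
-\nabla^2\chi=\phi,\qquad W\equiv|\nabla\chi|^2 .
\end{equation}
Near nucleus $j$, $\chi$ is $-Z_j|{\bf r}-{\bf X}_j|/2$ plus a smooth function.
Call the gradient of that function at the nucleus ${\bf b}_j$; it vanishes at
centers of inversion. Let $n'$ and $n''$ be the derivatives of $n(\mu)$ at
$\bar\mu=h'(\bar n)$, and put
\begin{equation}
\kappa_0^2=4\pi n',\qquad x=\kappa_0^2a^2,\qquad \eta=\bar n\,n''/n'^2 ,
\end{equation}
where $a$ corresponds to the mean volume per nucleus. Linear screening has
$\eta=0$, and cold TF electrons have $\eta=1/3$. We claim that
\begin{equation}
G_V=-\frac{2E_M}{15V}-\frac{\kappa_0^2}{30\pi}\langle\phi^2\rangle
+\frac{\kappa_0^4}{20\pi}\left[(3-\eta)\langle W\rangle
-\eta\,\frac{\sum_jZ_j(Z_j^2/12-b_j^2)}{\sum_jZ_j}\right],
\label{exact}
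\end{equation}
with relative error $O(x^3\ln x)$. Angular brackets denote volume averages. The
first two terms are those of refs.\ \cite{C1,C2}. The third contains the
three-body forces, yet it requires no three-body lattice sum.

In counting orders we measure lengths in units of $a$ and hold the charges
fixed. We assume that the second and third derivatives of $n(\bar\mu+y)$ are
$O(x^2)$ and $O(x^3)$, uniformly for $y$ bounded below. This holds for the
nonrelativistic ideal Fermi gas at any fixed degeneracy.

Write the Coulomb self-energy of $n-\bar n$ as the maximum over periodic $\psi$
of $-\int\psi(n-\bar n)-\int|\nabla\psi|^2/8\pi$. The functional is convex in
$n$ and concave in $\psi$, so we may minimize over $n$ first:
\begin{equation}
F=Vh(\bar n)+E_M+\max_\psi\Big\{-\frac{1}{8\pi}\int|\nabla\psi|^2
-\int\Pi(\phi+\psi)\Big\},
\end{equation}
where $\Pi(y)=p(\bar\mu+y)-p(\bar\mu)-\bar ny$. We have
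$\Pi'(\phi)=n'\phi+O(x^2\phi^2)$, and a density $\phi^2$ has finite charge and
finite Coulomb energy. The maximizer is therefore $-\kappa_0^2\chi$, up to a
constant of order $x$ and terms of order $x^2$. The maximum is
$-\int\Pi(\phi)+(\kappa_0^4/8\pi)\int W+O(x^3)$.

Next put $\Pi(y)=n'y^2/2+n''y^3/6+R(y)$. Our assumption bounds both $|R'|$ and
$|yR''|$ by a constant times $x^2y^2\min(1,x|y|)$. In a fixed ball around a
nucleus of the strained crystal, $\phi$ is $Z_j/r$ plus a function that is
smooth in ${\bf r}$ and $\epsilon$. The integral of $R(Z_j/r)$ does not depend
on the strain. The first two strain derivatives of what remains are of order
$x^2\int_0^1\min(1,x/r)\,dr=O(x^3\ln x)$. Outside the balls $R=O(x^3)$. Apart
from these errors and terms independent of strain,
\begin{equation}
F=E_M-\frac{\kappa_0^2}{8\pi}\int\phi^2+\frac{\kappa_0^4}{8\pi}\int W
-\frac{n''}{6}\,I,\quad
I=\lim_{\delta\to0}\Big(\int_\delta\phi^3+4\pi\sum_jZ_j^3\ln\delta\Big).
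\label{Fexp}
\end{equation}
The last integral omits a ball of radius $\delta$ around each nucleus.

The first term of (\ref{Fexp}) is built from inverse distances. The next two
are sums of $K^{-4}$ and $K^{-6}$ over reciprocal lattice vectors, with weights
that the strain does not change. By Eq.\ (\ref{power}), $S$ multiplies these
three terms by $-2/3$, $4/3$ and $6$.

It remains to find $S[I]$. In the coordinates of the unstrained crystal, the
strain multiplies each Fourier component of $\phi$ by
$K^2/|e^{-\epsilon}{\bf K}|^2$. The first-order change of $\phi$ is thus
$-2\epsilon_{il}\partial_i\partial_l\chi$, and $S[\phi]=-\frac23\phi$.
Equation (\ref{comp}) then gives
\begin{equation}
S[\phi^3]=-2\phi^3+12\phi\big(|\nabla\nabla\chi|^2-\tfrac13\phi^2\big)
=12\phi\,|\nabla\nabla\chi|^2-6\phi^3 .
\end{equation}
Away from the nuclei, $\nabla^2\phi=4\pi\bar n$ and
$\nabla^2W=2|\nabla\nabla\chi|^2-2\nabla\chi\cdot\nabla\phi$. Consequently
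\begin{equation}
S[\phi^3]=24\pi\bar nW
+6\,\nabla\cdot\big(\phi\nabla W-W\nabla\phi+\phi^2\nabla\chi\big).
\label{div}
\end{equation}
On a small sphere around nucleus $j$, the angular mean of $W$ tends to
$Z_j^2/4+b_j^2$, that of $\partial_r\chi$ tends to $-Z_j/2$, and $\partial_rW$
stays bounded. The divergence in (\ref{div}) therefore contributes
\begin{equation}
-24\pi\big[Z_j(Z_j^2/4+b_j^2)-Z_j^3/2\big]=6\pi Z_j^3-24\pi Z_jb_j^2 .
\end{equation}

So far the omitted balls have been round in the unstrained coordinates. In $I$
they are round in the strained crystal, so their boundary is
$r=\delta/\lambda$ with $\lambda=|e^\epsilon\hat{\bf r}|$. This adds
$Z_j^3\int\lambda^{-3}\ln\lambda\,d\Omega$ for each nucleus. Differentiating
Eq.\ (\ref{power}) with respect to $s$ at $s=3$ shows that
$S[\lambda^{-3}\ln\lambda]=-1$, so the extra contribution is $-4\pi Z_j^3$.
Altogether,
\begin{equation}
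S[I]=24\pi\bar n\int W+2\pi\sum_j\big(Z_j^3-12Z_jb_j^2\big).
\label{SI}
\end{equation}
Equations (\ref{S}), (\ref{Fexp}) and (\ref{SI}), with
$n''=\eta\kappa_0^4/(16\pi^2\bar n)$, give Eq.\ (\ref{exact}).

For a two-dimensional Bravais lattice, an identity analogous to (\ref{SI}) is
known in string theory from the work of D'Hoker, Green and Vanhove \cite{DGV}.
The $Z_j^3$ term is absent there. It comes from the logarithmic divergence of
$\int\phi^3$ in three dimensions.

\subsection{Verification of relation (\ref{main})}

For a Bravais lattice with Madelung energy $-\alpha_MZ^2/a$ per nucleus,
Eq.\ (\ref{exact}) becomes
\begin{equation}
G_V=\frac{Z^2}{av}\big(g_0-g_1x+g_2x^2\big),\quad
g_0=\frac{2\alpha_M}{15},\quad g_1=\frac{2s_2}{45},\quad
g_2=\frac{(3-\eta)s_3}{15}-\frac{\eta}{180},
\label{g}
\end{equation}
where $s_l=9\sum_{K\ne0}(Ka)^{-2l}$. In units $Z=a=1$, $s_2=\langle\phi^2\rangle$
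and $s_3=\langle W\rangle$. Table 1 shows that linear screening overestimates
$g_2$ by a factor of 2.6.

\begin{center}
{\footnotesize
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
 & $\alpha_M$ & $s_2$ & $s_3$ & $g_0$ & $g_1$ & $g_2$, $\eta=0$ & $g_2$, $\eta=1/3$\\
\hline
bcc & 0.89593 & 0.62239 & 0.018548 & 0.11946 & 0.02766 & 0.00371 & 0.00145\\
fcc & 0.89587 & 0.62277 & 0.018636 & 0.11945 & 0.02768 & 0.00373 & 0.00146\\
sphere & 9/10 & 108/175 & 47/2625 & 0.12000 & 0.02743 & 0.00358 & 0.00133\\
\hline
\end{tabular}}
\end{center}
Table 1. Coefficients of Eq.\ (\ref{g}). The lattice values of $\alpha_M$ and
$s_2$ follow from ref.\ \cite{B02}. Those of $s_3$ follow from the
inverse-sixth-power sums 14.4539 (fcc) and 12.2537 (bcc) \cite{JI}, applied to
the reciprocal lattices.
\bigskip

We now expand the cell relation independently, again with $Z=a=1$. (Expansions
of this kind are standard for the pressure \cite{SZ}.) In the sphere
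\begin{equation}
\phi=\frac1r+\frac{r^2}{2}-\frac95,\qquad
\chi=\frac{36}{175}-\frac r2+\frac{3r^2}{10}-\frac{r^4}{40},
\end{equation}
which gives the last row of Table 1. The local chemical potential is
$\bar\mu+y$ with $y=\phi-x\chi-\eta xs_2/6+\dots$, where neutrality fixes the
constant. The density is $n/\bar n=1+xy/3+\eta x^2y^2/18+\dots$. At the boundary
$\phi=-3/10$ and $\chi=-27/1400$, so that
\begin{equation}
z=1-\frac{x}{10}+\frac{9-41\eta}{1400}\,x^2+\dots
\label{z}
\end{equation}
Equation (\ref{ric}) can be written $[r^5(d-2)]'=r^4[U-(d-2)^2]$, with
$U=xr^2(1+\eta x\phi/3+\dots)$. Two iterations give
\begin{equation}
D=2+\frac x7-\Big(\frac{1}{441}+\frac{11\eta}{945}\Big)x^2+\dots
\label{D}
\end{equation}
Relation (\ref{main}) therefore predicts
\begin{equation}
f=1-\frac{8}{35}\,x+\frac{564-1063\,\eta}{18900}\,x^2+\dots
\label{fser}
\end{equation}
Inserting the spherical values of $\alpha_M$, $s_2$ and $s_3$ into the exact
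formula (\ref{g}) gives the same three coefficients, for every $\eta$. Through
second order, the only error of relation (\ref{main}) is the replacement of
three lattice sums by their spherical values.

A second test covers strong screening. If $n$ is linear in $\mu$, then $\kappa$
is uniform, $z=k/[3i_1(k)]$ and $3+D=ki_1(k)/i_2(k)$, where the $i_l$ are
modified spherical Bessel functions. Relation (\ref{main}) reduces to
\begin{equation}
G_V=\frac{Z^2}{av}\;
\frac{k^4\,[(k^2+3)\sinh k-3k\cosh k]}{15\,(k\cosh k-\sinh k)^3}.
\label{yuk}
\end{equation}
This is the formula that Khrapak \cite{Kh} obtained by a different route, from
an exact pair-potential identity and the ion-sphere energy. At $k=3$ and 4 its
dimensionless factor is 0.0194 and 0.00592. The corresponding sum over
neighbors in an fcc Yukawa crystal,
$\frac{1}{30}\sum_R(k^2R^2-2kR-2)e^{-kR}/R$ with $R$ in units of $a$, is 0.0194
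and 0.00607. The solids considered below all have $k<3.7$. These two tests
support relation (\ref{main}) for a TF crystal at all densities, but they do not
bound its error when screening is both strong and nonlinear.

\section{Model of the shear modulus as a function of density and temperature}

For cold TF electrons, $f$ is a single function of $x$ for all elements. With
$\rho$ in g/cc,
\begin{equation}
x=3.392\Big(\frac{ZA}{\rho}\Big)^{1/3},\qquad
\frac{Z^2e^2}{av}=1891\,Z^2\Big(\frac{\rho}{A}\Big)^{4/3}\ {\rm GPa}.
\label{units}
\end{equation}
A convenient rational approximation is
\begin{equation}
f=\frac{5z^2}{3+D},\quad
z^{-1/3}=1+\frac{x}{30}+\frac{x^2}{300+82x},\quad
D=2+\frac{k^2}{7+11k^2/162},
\label{pade}
\end{equation}
with $k^2=xz^{1/3}$. Every coefficient except 82 is fixed by Eqs.\ (\ref{z})
and (\ref{D}). That number was chosen to match More's fit \cite{More} to the
numerical TF boundary density, which it does to about 1\% at $x=5$, 10, 16, 20
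and 32. Equation (\ref{pade}) always gives $k^2<22$, and there its $D$ lies
between the bounds (\ref{bounds}). Nonlinear screening has a large effect at
accessible densities. At $x=16$, which is Cu at twofold compression, $f=0.034$,
whereas the Yukawa formula (\ref{yuk}) gives 0.049.

The statistical theory omits shell structure, and we have also left out
exchange and lattice vibrations. We allow for these empirically:
\begin{equation}
G(\rho,T)=g\,\frac{Z^2e^2}{av}\,f(x)\,e^{-c_1/\rho}
-\Big(4.31+\frac{c_2}{\rho}\Big)\frac{k_BT}{v}.
\label{model}
\end{equation}
The constant $g$ is the self-consistent polycrystal value for the OCP, 0.0930
for bcc and 0.0901 for fcc \cite{BGP,ZC2}. Using it in place of $3/25$ assumes
that the elastic anisotropy varies slowly with density. The linear dependence on
$T$ follows Preston and Wallace \cite{PW}. The coefficient 4.31 is the classical
harmonic value for the bcc OCP polycrystal \cite{B11,ZC2}, which we also adopt
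for fcc. The corrections involve $1/\rho\propto x^3$, the lowest integer power
of $x$ that leaves the series (\ref{fser}) unchanged.

Equations (\ref{units})--(\ref{model}) constitute the model for the solid phase.
The constant $c_1$ follows from the zero-pressure modulus at $T=0$, and $c_2$
from the modulus at the normal melting point. No Gr\"uneisen parameter, melting
slope or Lindemann rule is used. Tables 2 and 4 of ref.\ \cite{BGP} give, in
g/cc,
\begin{equation}
{\rm Cu}:\ c_1=11.77,\ c_2=35.1;\qquad {\rm Au}:\ c_1=36.12,\ c_2=58.4 .
\end{equation}

Two comparisons with Eq.\ (\ref{bgp}) can be made analytically. The first
concerns the limit $\rho\to\infty$. Lieb and Narnhofer \cite{LN} proved that
$\alpha_M\le9/10$ for any arrangement of equal charges. The leading term of
Eq.\ (\ref{exact}) then shows that the limit of $Gav/Z^2e^2$ cannot exceed 0.12,
whatever the structure or texture. The BGP values of $a_1$ for Ar, Al, Cu and Au
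correspond to limits of 0.153, 0.155, 0.134 and 0.099. Three of the four violate
the bound. The cause is that BGP match the melting temperature to the OCP while
holding $Gv/k_BT_m$ at its zero-pressure value. Equation (\ref{model}) tends to
$g$ for every element.

The second concerns $\gamma_1$, for whose dependence on $Z$ ref.\ \cite{BP}
offered empirical fits. Equating the relative $\rho^{-1/3}$ terms of
Eqs.\ (\ref{bgp}) and (\ref{g}) gives $6\gamma_1\rho^{-1/3}=g_1x/g_0$, or
\begin{equation}
\gamma_1=0.131\,(ZA)^{1/3}\ ({\rm g/cc})^{1/3}.
\label{gam}
\end{equation}
This accounts for all eleven BGP values to within 17\% (Table 2). The parameter
$\gamma_1$ is thus essentially the first-order screening coefficient.

\begin{center}
{\footnotesize
\begin{tabular}{|l|c|c|c|c|c|c|c|c|c|c|c|}
\hline
element & Ag & Al & Ar & Au & Co & Cu & Ni & Pb & Pd & Pt & Rh\\
\hline
ref.\ \cite{BGP} & 2.23 & 0.84 & 1.06 & 3.21 & 1.81 & 1.87 & 1.85 & 3.09 & 2.40 & 3.21 & 2.16\\
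Eq.\ (\ref{gam}) & 2.25 & 0.92 & 1.17 & 3.27 & 1.53 & 1.61 & 1.55 & 3.37 & 2.22 & 3.25 & 2.18\\
\hline
\end{tabular}}
\end{center}
Table 2. Empirical and derived values of $\gamma_1$, in (g/cc)$^{1/3}$.

\section{Comparison with electronic-structure results for Cu and Au}

BGP tested their model against their own density-functional moduli of Cu and Au
up to twofold compression. Table 3 repeats that test for Eq.\ (\ref{model}).
None of the twelve points was used to determine $c_1$. They were known to us
when the form of the correction factor was chosen, so the test is not blind.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
element & $\rho$, g/cc & $100f$ & electronic structure & Eq.\ (\ref{bgp}) & Eq.\ (\ref{model})\\
\hline
Cu & 8.850 & 1.787 & 53.9 & 47.9 & 48.9\\
 & 9.833 & 1.984 & 81.9 & 76.2 & 71.3\\
 & 11.06 & 2.225 & 105 & 119 & 107\\
 & 12.64 & 2.527 & 169 & 188 & 166\\
 & 14.75 & 2.918 & 280 & 304 & 269\\
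 & 17.70 & 3.439 & 499 & 517 & 461\\
\hline
Au & 19.29 & 0.395 & 24.6 & 28.4 & 29.1\\
 & 21.43 & 0.449 & 46.8 & 52.1 & 45.9\\
 & 24.11 & 0.517 & 78.1 & 86.8 & 74.7\\
 & 27.56 & 0.605 & 127 & 143 & 126\\
 & 32.15 & 0.723 & 243 & 244 & 223\\
 & 38.58 & 0.888 & 452 & 446 & 421\\
\hline
\end{tabular}
\end{center}
Table 3. The screening factor $f$ and the $T=0$ shear modulus in GPa. The
electronic-structure values and the constants of Eq.\ (\ref{bgp}) are from
ref.\ \cite{BGP}.
\bigskip

The root-mean-square deviation is 8\% for Eq.\ (\ref{model}), which has one
material constant at $T=0$, and 10\% for Eq.\ (\ref{bgp}), which has four. The
calculations are themselves uncertain by up to about 10\%, so we conclude only
that no overall accuracy is lost by dropping three constants. At 300 K and
normal density the model gives 47.6 GPa for Cu and 27.4 GPa for Au, close to the
handbook values of 48 and 27 GPa.

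One constant does not capture every low-pressure feature. For Au the initial
slope $d\ln G/d\ln\rho$ is 4.4, whereas the first two calculated points give
about 6. More seriously, for Ar at 2.5-fold and Al at twofold compression,
Eq.\ (\ref{model}) lies a factor of 2.4 and 2.0 below the BGP formulas, which
were checked against data in that range. For such solids an empirical fit should
be kept up to the highest density at which it has been tested. It can then be
continued with the cold part of Eq.\ (\ref{model}), matching value and slope by
adding a term $-c_3/\rho^2$ to the exponent. This leaves the series
(\ref{fser}) intact.

\section{Concluding remarks}

We have derived the Voigt shear modulus of a nonlinearly screened Wigner-Seitz
cell at any density and electron temperature, Eq.\ (\ref{main}), with
closed-form bounds for the cold TF case, Eq.\ (\ref{bounds}). We have also
carried the exact high-density expansion for a crystal one order beyond
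ref.\ \cite{C2}, Eq.\ (\ref{exact}). These results have no adjustable
parameters. They assume a local electron functional and therefore exclude shell
effects and Friedel oscillations. The passage to real solids in
Eq.\ (\ref{model}), including the effect of ionic motion, remains semiempirical.

Three uses suggest themselves.

(1) Strength tables. Statistical equation-of-state codes already compute $n(r)$
in a spherical cell. One integration of Eq.\ (\ref{ric}) then gives a shear
modulus from the same free-energy functional, with no appeal to a Debye model.

(2) Alloys and compounds. These lay outside the scope of ref.\ \cite{BGP}.
Equation (\ref{exact}) covers them at high density, for any periodic structure.

(3) Degenerate stars. Where the electrons are nonrelativistic, Eq.\ (\ref{main})
extends the weak-screening formulas below $\rho\sim10ZA$ g/cc. For
ultrarelativistic electrons $\eta=2/3$, and Eq.\ (\ref{g}) formally gives a
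second-order term opposite in sign to the Yukawa one. Our remainder estimate
does not cover that case, which needs a separate treatment of the region near
the nucleus.

\end{document}
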